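\documentclass[11pt,leqno]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A short proof of the semiclassical approximation\\ for finite order mapping tori}
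\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andersen and Himpel which expresses the leading order term of the Witten-Reshetikhin-Turaev invariants of a finite order mapping torus through Reidemeister torsion and the rho invariant, for every simple, simply-connected compact Lie group. The torsion comes from one orthogonal splitting, the eta invariant from one anticommuting operator, and the framing correction from the fact that a finite group has no nonzero homomorphism to the reals. The original proof uses that the irreducible connections are dense in each component of the fixed point set which they meet. We show by an example that this can fail, and the formula with it, and we state the theorem with an error term that covers every case.
\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply-connected compact Lie group. The quantum invariants $Z^{(k)}_G(X)$ of a closed oriented $3$--manifold $X$ originate in Witten's work on Chern-Simons theory \cite{W} and in the construction of Reshetikhin and Turaev \cite{RT}. The \emph{semiclassical approximation conjecture} \cite{W,FG,J} predicts that, in the Atiyah $2$--framing and for large $k$, a component of the moduli space $\cM(X)$ of flat connections contributes
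\[
\frac{k^d}{|Z(G)|}\int e^{2\pi ik\CS_X(A)}\sqrt{\tau_X(A)}\,e^{2\pi i\rho_A(X)/8}.
\]
Here $\tau_X$ is the Reidemeister torsion, $\rho_A$ is the Atiyah-Patodi-Singer $\rho$--invariant, and $2d$ is the generic value of $\dim H^1(X,d_A)-\dim H^0(X,d_A)$.

Freed and Gompf \cite{FG} tested the conjecture numerically, and Jeffrey \cite{J} treated lens spaces and certain torus bundles. For finite order mapping tori, Andersen \cite{A} found an exact formula for the invariants, and Andersen and Himpel \cite{AH} identified its leading order term. Charles \cite{C} and Ioos \cite{I} later used Toeplitz operators to handle more general monodromies, in settings where the moduli space of the surface is smooth. Our subject is the theorem of \cite{AH}, where this moduli space is singular.

Let $f$ be an orientation preserving diffeomorphism of finite order of a closed surface $\Sigma$ of genus $g\geq2$, and give $\Sigma_f=\Sigma\times[0,1]/(x,1)\sim(f(x),0)$ the product orientation. An $f$--invariant complex structure on $\Sigma$ makes $\cM=\cM(\Sigma)$ a projective variety, polarized by the Chern-Simons line bundle $\cL$. Let $|\cM|_c$, $c\in C$, be the connected components of the fixed point set $|\cM|$ of $\phi=f^*$. Restriction to $\Sigma\times\{0\}$ defines $r\colon\cM(\Sigma_f)\to|\cM|$, and we put $\cM(\Sigma_f)_c=r^{-1}(|\cM|_c)$. A connection is \emph{irreducible} if its stabilizer is $Z(G)$. A prime on any of these spaces selects the connections which are irreducible on $\Sigma$. Finally, consider the polynomial
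\[
P_c(k)=\exp(k\omega_c)\cap\tau_\bullet(L^c_\bullet(\cO_\cM)),\qquad \omega_c=c_1(\cL)|_{|\cM|_c},
\]
where $\tau_\bullet$ and $L_\bullet^c$ are the Riemann-Roch and localization homomorphisms of \cite{BFM,BFQ}. Like \cite{AH}, we start from Andersen's formula.\footnote{For some $G$ only a power $\cL^N$ extends as a line bundle over the singularities of $\cM$ \cite{BLS}. Then $\omega_c$ is a rational class, and the phases $e^{2\pi ik\CS_{\Sigma_f}(c)}$ should be read for $k$ divisible by $N$. We prove \eqref{main} with the Chern-Simons phases cancelled from both sides, and in that form it holds for all $k$.}

\begin{thm}[{\cite[Theorem 8.2]{A}}]\label{ThmA}
The Chern-Simons invariant takes a single value $\CS_{\Sigma_f}(c)$ on $\cM(\Sigma_f)_c$, and
\begin{equation}\label{WRT}
Z_G^{(k)}(\Sigma_f)=\det(f)^{-\frac12\zeta}\sum_{c\in C}e^{2\pi ik\CS_{\Sigma_f}(c)}P_c(k),\qquad\zeta=\frac{k\dim G}{k+h},
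\end{equation}
where $h$ is the dual Coxeter number and $\det(f)^{-\frac12\zeta}$ is the framing correction.
\end{thm}

We call the irreducible components of the variety $|\cM|_c$ its \emph{Zariski components}. Let $d_c=\dim_\C|\cM|_c'$, and let $e_c$ be the largest dimension of a Zariski component that misses $\cM'$. If there is none, that is, if $|\cM|'_c$ is dense in $|\cM|_c$, then $e_c=-\infty$. As in \cite{AH}, an integral over $\cM(\Sigma_f)'_c$ is taken over the part of top real dimension $2d_c$.

\begin{thm}\label{ThmMain}
For every $c\in C$ with $\cM(\Sigma_f)'_c\neq\emptyset$,
\begin{equation}\label{main}
\begin{split}
k^{-d_c}&\det(f)^{-\frac12\zeta}e^{2\pi ik\CS_{\Sigma_f}(c)}P_c(k)\\
&=\frac1{|Z(G)|}\int_{A\in\cM(\Sigma_f)'_c}e^{2\pi ik\CS_{\Sigma_f}(A)}\sqrt{\tau_{\Sigma_f}(A)}\,e^{2\pi i\frac{\rho_A(\Sigma_f)}8}+O(k^{-1})+O(k^{e_c-d_c}).
\end{split}
\end{equation}
In particular, the error is $O(k^{-1})$ if $|\cM|'_c$ is dense in $|\cM|_c$, and more generally if $e_c<d_c$.
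\end{thm}

This is \cite[Theorem 1.5]{AH}, with two necessary corrections. First, the left-hand side is printed there with a further factor $1/d_c!$, which $\exp(k\omega_c)$ already contains. Second, the last error term is absent there, because \cite[Section 3]{AH} asserts that $|\cM|'_c$ is dense as soon as it is nonempty. Appendix \ref{App} gives an example with $G=\SU(2)$ and $e_c=d_c=1$ in which \eqref{main} is false without this term. The example plays no part in the proof.

The version in terms of spectral flow, \cite[Theorem 1.6]{AH}, follows. The symbol $\dot\sim$ means that the summand of \eqref{WRT} indexed by $c$ agrees with the corresponding summand below up to $O(k^{d_c-1})$.

\begin{thm}\label{ThmSF}
Suppose that $\cM(\Sigma_f)'_c\ne\emptyset$ and $e_c<d_c$ for all $c\in C$. With $h^i_A=\dim H^i(\Sigma_f,d_A)$,
\begin{align*}
Z_G^{(k)}(\Sigma_f)\ \dot\sim\ \sum_{c\in C}\frac{e^{\pi i\dim G(1+b^1(\Sigma_f))/4}}{|Z(G)|}\,k^{d_c}\int_{A\in\cM(\Sigma_f)'_c}&\sqrt{\tau_{\Sigma_f}(A)}\,e^{2\pi i(k+h)\CS_{\Sigma_f}(A)}\\
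&\cdot e^{2\pi i\left(\SF(\theta,A)/4-(h^0_A+h^1_A)/8\right)},
\end{align*}
and $2d_c$ is the maximum of $h^1_A-h^0_A$ on $\cM(\Sigma_f)'_c$.
\end{thm}

The proof follows a single eigenvalue $e^{2\pi i\nu}$, $0<\nu<1$, of $\phi$ on the tangent space of $\cM$. It contributes a factor $(1-e^{-2\pi i\nu})^{-1}$ to the leading coefficient of $P_c$, a factor $(2\sin\pi\nu)^{-1}$ to $\sqrt\tau$, and a summand $4\nu-2$ to the $\eta$--invariant. The theorem then reduces to
\begin{equation}\label{polar}
\frac1{1-e^{-2\pi i\nu}}=\frac1{2\sin\pi\nu}\,e^{\frac{\pi i}4(4\nu-2)}.
\end{equation}
This comparison is due to Andersen and Himpel. The simplification lies in how its ingredients are obtained. In \cite{AH} the torsion is derived from a formula for general mapping tori, using bases adapted to the Wang sequence and to Poincar\'e duality. The $\eta$--invariant is quoted from Bohn \cite{B}, who deduces it from the theory of adiabatic limits and Bismut-Cheeger eta forms. The framing correction is adapted from a computation in \cite{A}. We use none of these three results. Since $f$ is an isometry, everything orthogonal to the cohomology of $\Sigma$ cancels, both in the torsion and in the spectrum, and the framing correction is determined by the cocycle it satisfies.

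The tools have precedents. The torsion of acyclic mapping tori appears in \cite{Fr,J}, and Charles and Jeffrey \cite{CJ} compare torsion with symplectic volume on all Seifert manifolds by a Mayer-Vietoris argument. Pairing eigenvalues by an anticommuting operator is a familiar device for Dirac operators on cylinders, compare \cite{APS,DF}. The link between $\eta$--invariants of mapping tori and the signature cocycle goes back to Atiyah \cite{At1}, and the untwisted $\eta$--invariant for finite order monodromy was studied by Morifuji \cite{Mo}.

Section \ref{Prelim} fixes conventions. Sections \ref{Lead}, \ref{Torsion} and \ref{Rho} compute the leading coefficient of $P_c$, the torsion, and the $\eta$--invariant together with the framing correction. Section \ref{Ident} proves Theorem \ref{ThmMain} and Section \ref{Flow} proves Theorem \ref{ThmSF}. Appendix \ref{App} contains the example.

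\section{Flat connections and the Chern-Simons line bundle}\label{Prelim}

We collect the standard background, for which we refer to \cite{F} and \cite[Section 2]{A}.

\subsection*{Normalizations}

We use the inner product $\la X,Y\ra=-\frac1{16\pi^2h}\tr(\ad X\ad Y)$ on $\fg$ and set $\CS_X(A)=\int_X\la A\wedge dA+\frac13A\wedge[A\wedge A]\ra$. Poincar\'e duality on $\Sigma_f$ is given, as in \cite{AH}, by the pairing $2\int_{\Sigma_f}\la\alpha\wedge\beta\ra$.

The Zariski open set $\cM'$ is smooth. Its tangent space at $[a]$ is $H^1(\Sigma,d_a)\cong H^{0,1}(\Sigma,\bar\partial_a)$, and its K\"ahler form is $\omega(\alpha,\beta)=2\int_\Sigma\la\alpha\wedge\beta\ra$. The Hermitian metric on $\cL$ descends from the space of all connections. It is therefore continuous on $\cM$, and over $\cM'$ it is smooth with Chern form $\omega$. Hence, if $Y\subset\cM$ is an irreducible subvariety of dimension $d$ with $Y'=Y\cap\cM'$ nonempty, then
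\begin{equation}\label{vol}
\deg Y:=c_1(\cL)^d\cap[Y]=\int_{Y'}\omega^d.
\end{equation}
Indeed, on a resolution of $Y$ the metric has continuous plurisubharmonic weights, so its Monge-Amp\`ere measure has total mass $\deg Y$ and gives no mass to proper analytic subsets \cite{BT}.

Parallel transport in $\cL$ along a path of connections is $e^{-2\pi i\CS}$ of the resulting connection on $\Sigma\times[0,1]$. A connection $A$ on $\Sigma_f$ gives a path from $a$ to $f^*a$. So it is $\phi$, rather than $\phi^{-1}$, which acts on $\cL_{r(A)}$ by $e^{2\pi i\CS_{\Sigma_f}(A)}$, and the sum in \eqref{WRT} is the Lefschetz number of $s\mapsto\phi\circ s\circ\phi^{-1}$ on $\cL^k$. Accordingly, $\phi$ acts on $\cO_\cM$ by composition with $\phi^{-1}$.

\subsection*{The monodromy}

Let $A$ be a flat connection on $\Sigma_f$ with restriction $a$ to $\Sigma$. Parallel transport along $[0,1]$ lifts $f$ to the bundle over $\Sigma$, preserving $a$. We also write $\phi$ for the pull-back by this lift on twisted forms, cochains and cohomology. A twisted form on $\Sigma_f$ is then a $t$--dependent twisted form $\xi(t)$ on $\Sigma$, possibly with a $dt$ component, such that $\xi(t+1)=\phi\,\xi(t)$. Throughout,
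\[
e^{2\pi i\nu_j},\qquad0<\nu_j<1,
\]
are the eigenvalues other than $1$ of $\phi$ on $H^{0,1}(\Sigma,\bar\partial_a)$, listed with multiplicity.

If $a$ is irreducible, this action is the derivative of $\phi\colon\cM'\to\cM'$ at $[a]$. Since $\phi$ has finite order, $|\cM|'$ is a complex submanifold with tangent space $\ker(1-\phi)$, and the $\nu_j$ are locally constant on it. The lifts of $f$ preserving $a$ are permuted freely and transitively by $Z(G)$, and conjugation by the stabilizer $Z(G)$ fixes each of them. Thus $r$ is a covering of degree $|Z(G)|$ over $|\cM|'$.

\section{The leading order term}\label{Lead}

Let $n=\max(d_c,e_c)$ be the dimension of $|\cM|_c$. The part of $\tau_\bullet(L^c_\bullet(\cO_\cM))$ in the top degree $2n$ is a combination $\sum m_Y[Y]$ of the Zariski components of dimension $n$. Therefore
\begin{equation}\label{top}
P_c(k)=k^n\sum_{\dim Y=n}m_Y\frac{\deg Y}{n!}+O(k^{n-1}).
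\end{equation}
To find $m_Y$, recall the definition of $L_\bullet$ from \cite[\S2]{BFQ}. One embeds $\cM$ equivariantly in a smooth variety $Q$, whose fixed point set $|Q|$ has normal bundle $N$, and divides $\sum(-1)^i[\Tor_i^Q(\cO_\cM,\cO_{|Q|})]$ by $\sum(-1)^i[\Lambda^iN^*]$. Each $\lambda$--eigensheaf is counted with weight $\lambda$. The map $\tau_\bullet$ sends a sheaf to its cycle plus terms of lower dimension \cite[Theorem 18.3]{Fu}, so
\begin{equation}\label{mult}
m_Y=\frac{\sum_{i,\lambda}(-1)^i\lambda\,\length_Y\Tor_i^Q(\cO_\cM,\cO_{|Q|})_\lambda}{\det(1-\phi^{-1}|_N)}.
\end{equation}

This quotient can be computed on analytic germs at a general point $y\in Y$. There we may replace $\cM\subset Q$ by any equivariant embedding of the germ of $\cM$ in its Zariski tangent space $Q_0$. To see this, extend the inclusion $\cM\to Q$ to $Q_0$ and average in linearizing coordinates. This gives $Q\cong Q_0\times R$ near $y$, for a representation $R$. By the Koszul complex of $R$, passing from $Q_0$ to $Q$ multiplies the numerator and the denominator by the same number $\det(1-\phi^{-1}|_{R/R^\phi})$.

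If $y\in\cM'$, the germ of $\cM$ is all of $Q_0$ and the numerator is $1$. We obtain:

\begin{prop}\label{PropLead}
If $Y$ meets $\cM'$, then $m_Y=\prod_j(1-e^{-2\pi i\nu_j})^{-1}$.
\end{prop}

\section{Reidemeister torsion of finite order mapping tori}\label{Torsion}

The torsion of a cochain complex of Euclidean spaces is an element of $\bigotimes_i|\det H^i|^{(-1)^i}$. If the differential vanishes, it is given by the unit volume elements. For an isomorphism $\mu$ from degree $1$ to degree $2$ it is $|\det\mu|^{-1}$. It is inverted by a shift of degree, and it is multiplicative in orthogonal sums and in short exact sequences of acyclic complexes with compatible volumes \cite[\S3]{Mi}.

By definition, $\tau_{\Sigma_f}(A)$ is the torsion of the cellular cochains with coefficients in the adjoint bundle. When $H^0=H^3=0$, duality identifies $H^2$ with $(H^1)^*$, and $\sqrt{\tau_{\Sigma_f}(A)}$ becomes a density on $H^1(\Sigma_f,d_A)$.

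\begin{prop}\label{PropTorsion}
Let $A\in\cM(\Sigma_f)'$, and let $d$ be the complex dimension of $|\cM|'$ at $r(A)$. Then $h_A^0=0$, $h^1_A=2d$ and
\[
\sqrt{\tau_{\Sigma_f}(A)}=\prod_j\frac1{2\sin\pi\nu_j}\cdot\frac{|r^*\omega^d|}{d!}.
\]
\end{prop}

\begin{proof}
Triangulate $\Sigma$ invariantly under $f$, and let $C^\bullet$ be the cochain complex twisted by $a$. The chain map $\phi$ is orthogonal, since it permutes the simplices and is isometric on coefficients. The product cells of $\Sigma_f$ give the complex
\[
T(C)^i=C^i\oplus C^{i-1},\qquad d(x,y)=(dx,(\phi-1)x-dy).
\]
As $a$ is irreducible, $C^\bullet$ has cohomology only in degree $1$. Write the space $\ker d\cap\ker d^*\cong H^1(\Sigma,d_a)$ of harmonic cochains as $V_0\oplus V_1$, where $V_0=\ker(\phi-1)$ and $V_1\perp V_0$. Its orthogonal complement $K$ in $C^\bullet$ is a $\phi$--invariant acyclic subcomplex. We get an orthogonal splitting
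\[
T(C)=T(K)\oplus T(V_1)\oplus T(V_0).
\]
The first summand is an extension of $K$ by a shifted copy of $K$, so it is acyclic with torsion $1$. The second is the isomorphism $\phi-1$ of $V_1$, with torsion
\[
\prod_j|1-e^{2\pi i\nu_j}|^{-2}=\prod_j(2\sin\pi\nu_j)^{-2}.
\]
The third has zero differential and carries all the cohomology. It identifies $H^1(\Sigma_f,d_A)$ with $V_0$ by restriction, and $V_0$ with $H^2(\Sigma_f,d_A)$ by $v\mapsto\pm dt\wedge v$. Its torsion is $|e|^{-1}\otimes|e|$, where $e=v_1\wedge\dots\wedge v_{2d}$ for any basis of $V_0$. Integration over $t$ turns the Poincar\'e pairing into $\pm\omega|_{V_0}$. So the square root of this last torsion takes on $e$ the value $|\det\omega(v_p,v_q)|^{1/2}=|\omega^d(e)|/d!$.
\end{proof}

\section{The \texorpdfstring{$\rho$}{rho}--invariant and the framing correction}\label{Rho}

The odd signature operator of a flat connection $A$ acts on twisted forms of degree $0$ and $1$ by
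\[
D_A(u,b)=(d_A^*b,\ d_Au+*d_Ab).
\]
Its $\eta$--invariant is the value at $s=0$ of the continuation of $\sum_{\lambda\ne0}\operatorname{sgn}(\lambda)|\lambda|^{-s}$, summed over the spectrum. With $\theta$ the trivial connection, $\rho_A=\eta(D_A)-\eta(D_\theta)$ does not depend on the metric \cite{APS}. On $\Sigma_f$ we use the sum of $dt^2$ and an $f$--invariant conformal metric on $\Sigma$.

\subsection*{The eta invariant of a finite order mapping torus}

\begin{prop}\label{PropEta}
For every flat connection $A$ on $\Sigma_f$ we have $\eta(D_A)=\sum_j(4\nu_j-2)$. The same formula holds with the adjoint bundle replaced by the trivial real line bundle.
\end{prop}

\begin{proof}
Write $b=\beta+v\,dt$, and let $*$ now be the Hodge star of $\Sigma$. Then $D_A=J\partial_t+B$, where
\[
J(u,v,\beta)=(-v,\ u,\ *\beta),\qquad B(u,v,\beta)=(d_a^*\beta,\ *d_a\beta,\ d_au-*d_av).
\]
Both operators commute with $\phi$ and $\partial_t$. From $d_a^*=-*d_a*$ we get $J^*=-J$, $J^2=-1$, $B^*=B$ and $JB=-BJ$. Thus $S=JB$ is formally self-adjoint, and
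\[
SD_A=B\partial_t+JB^2=-D_AS.
\]
So $S$ gives mutually adjoint maps between the finite-dimensional eigenspaces $E_\lambda$ and $E_{-\lambda}$ of $D_A$. These maps have equal rank, whence
\[
\dim E_\lambda-\dim E_{-\lambda}=\dim(E_\lambda\cap\ker S)-\dim(E_{-\lambda}\cap\ker S).
\]
We may therefore compute $\eta$ on $\ker S$. There $u(t)$, $v(t)$ and $\beta(t)$ are harmonic on $\Sigma$, and $D_A=J\partial_t$. The pair $(u,v)$ contributes nothing, because exchanging $u$ and $v$ anticommutes with $J\partial_t$.

It remains to consider $*\partial_t$ on harmonic $1$--forms, which we complexify. On forms of type $(0,1)$ we have $*=i$. A harmonic form $\beta$ of this type with $\phi\beta=e^{2\pi i\nu}\beta$ gives the eigenforms $e^{2\pi i(\nu+l)t}\beta$, $l\in\Z$, with eigenvalues $-2\pi(\nu+l)$. Their conjugates account for type $(1,0)$ and have the same eigenvalues. For $\nu=0$ this spectrum is symmetric. Hence, in terms of the Hurwitz zeta function, the $\eta$--function is
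\[
2(2\pi)^{-s}\sum_j\big(\zeta_H(s,1-\nu_j)-\zeta_H(s,\nu_j)\big).
\]
Now use $\zeta_H(0,\nu)=\frac12-\nu$.
\end{proof}

We write $\eta_0(f)$ for the $\eta$--invariant of $\Sigma_f$ with trivial real coefficients, so that $\eta(D_\theta)=\dim G\cdot\eta_0(f)$.

\subsection*{The framing correction}

We recall the definition from \cite{At2,Wa}, see also \cite[Sections 2 and 3]{A}. Let $\cL_D=\det H^{0,1}(\Sigma)$ be the determinant line bundle over Teichm\"uller space. The rigged mapping class group, a central extension of the mapping class group by $\Z$, acts on all real powers $\cL_D^\alpha$, continuously and multiplicatively in $\alpha$. The central generator acts by $e^{\pm\pi i\alpha/2}$, and on $\cL_D^4$ the action is the natural one of the mapping class group. The Atiyah $2$--framing of $\Sigma_f$ selects a lift of $f$. These lifts multiply according to the signature cocycle, whose value on $(f_1,f_2)$ is the signature of the $\Sigma$--bundle $W$ over a pair of pants with
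\[
\partial W=\Sigma_{f_1}\sqcup\Sigma_{f_2}\sqcup-\Sigma_{f_1f_2}.
\]
The number $\det(f)^\alpha$ is the scalar by which the lift of $f$ acts on $\cL_D^\alpha$ over the invariant complex structure.

\begin{prop}\label{PropFraming}
$\det(f)^\alpha=e^{\pi i\alpha\eta_0(f)/2}$ for all $\alpha\in\R$.
\end{prop}

\begin{proof}
Write $\det(f)^\alpha=e^{\pi i\alpha x(f)/2}$ with $x(f)\in\R$. For $f_1,f_2\in\la f\ra$ the definition says that
\[
x(f_1)+x(f_2)-x(f_1f_2)=-\varepsilon\Sign W,
\]
with a sign $\varepsilon$ that does not depend on $f$. Since the monodromy of $W$ is isometric, $W$ has a metric with cylindrical collars which is locally a product of two surfaces. Its Pontryagin form vanishes. The signature theorem $\Sign W=\frac13\int_Wp_1-\eta(\partial W)$ of \cite{APS} thus reads
\[
\eta_0(f_1)+\eta_0(f_2)-\eta_0(f_1f_2)=-\Sign W.
\]
So $x-\varepsilon\eta_0$ is a homomorphism from the finite group $\la f\ra$ to $\R$, and hence it is zero.

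To determine $\varepsilon$, take $\alpha=4$ and let $\delta$ be the determinant of $f^*$ on $H^{0,1}(\Sigma)$. Then $e^{2\pi ix(f)}=\delta^4$, while $e^{2\pi i\eta_0(f)}=\delta^4$ by Proposition \ref{PropEta}. So $\varepsilon=-1$ would force $\delta^8=1$ for every $f$ of finite order. But for the rotation $z\mapsto e^{2\pi i/(2g+1)}z$ of the curve $w^2=z^{2g+1}-1$, the number $\delta$ has order $2g+1$.
\end{proof}

\begin{rem}
Equivalently, $\det(f)^\alpha=\exp(2\pi i\alpha\sum_j(\nu_j-\frac12))$, with the $\nu_j$ of the untwisted space $H^{0,1}(\Sigma)$. This is the expression used in \cite[Section 7]{AH}. It differs from the one printed in \cite[Proposition 3.1]{AH}, which has the representative of $\nu_j$ in $(-\frac12,\frac12)$ in place of $\nu_j-\frac12$.
\end{rem}

\section{Matching the classical invariants}\label{Ident}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $Y$ be a Zariski component of $|\cM|_c$ of dimension $d_c$ which meets $\cM'$. By Proposition \ref{PropLead}, identity \eqref{polar} and Proposition \ref{PropEta},
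\[
m_Y=e^{\frac{\pi i}4\eta(D_A)}\prod_j\frac1{2\sin\pi\nu_j}\qquad\text{for all }A\in r^{-1}(Y').
\]
Since $r$ has degree $|Z(G)|$, Proposition \ref{PropTorsion} and \eqref{vol} give
\begin{equation}\label{each}
m_Y\frac{\deg Y}{d_c!}=\frac1{|Z(G)|}\int_{A\in r^{-1}(Y')}\sqrt{\tau_{\Sigma_f}(A)}\,e^{\frac{\pi i}4\eta(D_A)}.
\end{equation}
The sets $Y'$ are exactly the connected components of the manifold $|\cM|'_c$ of top dimension. In particular, the integral in \eqref{main} converges. Moreover $\zeta=\dim G+O(k^{-1})$, so Proposition \ref{PropFraming} gives
\begin{equation}\label{frame}
\det(f)^{-\frac12\zeta}=e^{-\frac{\pi i}4\eta(D_\theta)}+O(k^{-1}).
\end{equation}
If $e_c<d_c$, insert \eqref{each} into \eqref{top}, and multiply by \eqref{frame} and by the Chern-Simons phase. The result is \eqref{main}. If $e_c\geq d_c$, the left-hand side of \eqref{main} is $O(k^{e_c-d_c})$ by \eqref{top} and the integral is bounded, so \eqref{main} holds in this case too.
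\end{proof}

\section{Spectral flow}\label{Flow}

The passage to spectral flow is the usual one, see \cite[Section 7]{KKR} and \cite[Section 8]{AH}. We count zero eigenvalues as positive at both ends of a path.

\begin{proof}[Proof of Theorem \ref{ThmSF}]
View a path from $\theta$ to $A$ as a connection $\mathbb A$ on $[0,1]\times\Sigma_f$, with curvature $F_{\mathbb A}$. The index theorem of \cite{APS} for the operator $d_{\mathbb A}^*\oplus d_{\mathbb A}^+$ on this cylinder states that
\[
\SF(\theta,A)=\frac{\eta(D_A)+\dim\ker D_A}2-\frac{\eta(D_\theta)+\dim\ker D_\theta}2-2\int p_1(\ad\mathbb A).
\]
Here $p_1(\ad\mathbb A)=-\frac1{8\pi^2}\tr(\ad F_{\mathbb A}\wedge\ad F_{\mathbb A})=2h\la F_{\mathbb A}\wedge F_{\mathbb A}\ra$, which integrates to $2h\CS_{\Sigma_f}(A)$ by Stokes' theorem. Identifying the kernels with cohomology, we find
\[
\frac{\rho_A(\Sigma_f)}8=\frac{\SF(\theta,A)}4+h\CS_{\Sigma_f}(A)+\frac{\dim G\,(1+b^1(\Sigma_f))}8-\frac{h^0_A+h^1_A}8.
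\]
Substitute this into \eqref{main} and apply Theorem \ref{ThmA}. The formula for $d_c$ follows from Proposition \ref{PropTorsion}.
\end{proof}

\appendix
\section{A component in which the irreducible connections are not dense}\label{App}

Let $G=\SU(2)$, let $\Sigma$ be the genus $3$ curve $w^2=z^8-1$, and let $f(z,w)=(iz,w)$.

\begin{prop}
The component $c$ of the trivial connection contains irreducible connections and has $d_c=e_c=1$. For this component, the difference between the left-hand side of \eqref{main} and the integral term does not tend to zero.
\end{prop}

\begin{proof}
The eigenvalues of $f^*$ on $H^1(\Sigma,\cO)$ are $i,-1,-i$. The quotient of $\Sigma$ is a sphere, and $f$ and $f^2$ have the same four fixed points. These give loops $q_1,\dots,q_4$ in $\Sigma_f$, and
\[
\pi_1(\Sigma_f)=\la q_1,\dots,q_4,\gamma\mid\gamma\text{ central},\ q_1^4=q_2^{-4}=q_3^4=q_4^{-4}=\gamma,\ q_1q_2q_3q_4=1\ra.
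\]
The subgroup $\pi_1(\Sigma)$ is the kernel of the map $q_j\mapsto(-1)^{j+1}$ to $\Z$.

\emph{Irreducible fixed points.} For $u,v$ conjugate to $\operatorname{diag}(e^{\pi i/4},e^{-\pi i/4})$, send $(q_1,\dots,q_4)$ to $(u,u^{-1},v,v^{-1})$. For $v=u$ this representation is trivial on $\pi_1(\Sigma)$. For $v\ne u$ close to $u$, the axis of $uv^{-1}$ is nearly perpendicular to that of $u$, and conjugation by $u$ is a quarter turn. So the images $uv^{-1}$ and $v^{-1}u$ of $q_1q_4,\,q_4q_1\in\pi_1(\Sigma)$ do not commute, and we obtain points of $|\cM|'_c$. At any irreducible fixed point, the Euler characteristic of the $\phi$--invariant cochains gives
\[
\dim_\R H^1(\Sigma,d_a)^\phi=6-\sum_j\dim\fg^{q_j}\leq2,
\]
with equality at the points just found. Thus $d_c=1$.

\emph{Reducible fixed points.} These are the bundles $L\oplus L^{-1}$ with $\deg L=0$ and $f^*L\cong L^{\pm1}$. By the eigenvalues of $f^*$, the plus sign gives finitely many points and the minus sign gives finitely many curves, one of which passes through the trivial bundle. Thus $e_c=1$.

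\emph{Their multiplicity.} Let $L\oplus L^{-1}$ be a general point of such a curve $Y$, so that $L^2\not\cong\cO$. The spaces $U^\pm=H^1(\Sigma,L^{\pm2})$ have dimension $2$. By the slice theorem (see \cite{L}), the deformations by harmonic $(0,1)$--forms identify the germ of $\cM$, equivariantly, with that of
\[
H^1(\Sigma,\cO)\times\big((U^+\oplus U^-)/\!/\C^*\big)=\{\det=0\}\ \subset\ Q_0=H^1(\Sigma,\cO)\oplus(U^+\otimes U^-).
\]
The holonomy of each $q_j$ exchanges $L$ and $L^{-1}$, so its square is $-1$. Hence $\phi$ acts on $H^1(\Sigma,\cO)$ as $-f^*$ and exchanges $U^+$ with $U^-$, and $\phi^2$ is an involution which is trivial on the fibers of $L^2$ at the four fixed points. The holomorphic Lefschetz formula gives $-\tr(\phi^2|_{U^+})=4\cdot\frac12$, so $\phi^2=-1$ on $U^+$. If we identify $U^-$ with $U^+$ through $\phi$, then $\phi$ acts on $U^+\otimes U^-$ as minus the transpose.

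It follows that $|Q_0|$ is the sum of a line in $H^1(\Sigma,\cO)$, which is $Y$, and the line of skew-symmetric matrices. The normal eigenvalues are $i,-i,-1,-1,-1$. On $|Q_0|$ the equation $\det$ vanishes to order exactly $2$ along $Y$. So $\Tor_0$ has length $2$ and trivial action, the higher $\Tor_i$ vanish, and \eqref{mult} yields
\[
m_Y=\frac2{(1-i)(1+i)\,2^3}=\frac18.
\]
By \eqref{each}, the curves that meet $\cM'$ account for exactly the integral term in \eqref{main}. By \eqref{top}, the remaining curves in $|\cM|_c$ add $\frac18\sum\deg Y$ to the coefficient of $k$ in $P_c(k)$. This number is positive because $\cL$ is ample.
\end{proof}

The example is not an objection to the semiclassical approximation conjecture. The additional term belongs to flat connections which are irreducible on $\Sigma_f$ but reducible on $\Sigma$. The conjecture includes these, and the integral in \eqref{main} leaves them out.

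\end{document}
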